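\documentclass[letterpaper, 12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\X}{\mathbf X}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\bone}{\mathbf 1}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zpos}{\mathbb Z_+}
\newcommand{\Rpos}{\mathbb R_+}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
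\renewcommand{\subset}{\subseteq}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\parens}{\lparen}{\rparen}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}
\DeclareMathOperator{\Leb}{m}

\title{A short proof of the metric bootstraps for limsup sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\frenchspacing
\maketitle

\begin{abstract}
  Two theorems of Ram{\'i}rez convert positive measure of limsup sets
  in $m$-dimensional simultaneous approximation into positive or full
  measure of limsup sets of $n$-by-$m$ systems of linear forms. We
  give a short, self-contained proof of both. Merging the
  approximation sets of all multiples of a primitive vector produces
  pairwise independent sets, and one application of Vitali's covering
  argument bounds the sum of their measures from below. The proof
  needs none of the spacing, growth, or boundedness hypotheses of the
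  original theorems, and it gives a lower bound for the measure that
  is optimal up to a factor depending on $m$.
\end{abstract}

\tableofcontents

\section*{Notation and conventions}

\begin{itemize}
\item $\NN=\set{1,2,\dots}$, $\Zpos=\NN\cup\set{0}$, and
  $\Rpos=[0,\infty)$. The letters $m,n,d,D,Q$ stand for elements of
  $\NN$.

\item $\PP=\set{\bv\in\Zpos^n:\gcd(\bv)=1}$ is the set of
  \emph{directions}. Every nonzero $\q\in\Zpos^n$ is uniquely of the
  form $d\bv$ with $d\in\NN$ and $\bv\in\PP$. Sums and unions indexed
  by $\bv$ run over $\PP$.

\item $\Leb$ is the Lebesgue probability measure on
  $\TT^k=\RR^k/\ZZ^k$, for any $k$. Points of $\TT^{nm}$ are
  $n$-by-$m$ matrices modulo $1$, and vectors are rows.

\item Distances come from the maximum norm $\abs{\cdot}$, and balls
  are open. A ball of radius $0$ is empty, and a ball of radius
  $\infty$ is the whole space. Using closed balls would change the
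  limsup sets below only by null sets.
\end{itemize}

\section{Introduction and results}

\subsection{Setting}

A \emph{target system} is a sequence $P=(P(d))_{d\in\NN}$ of finite
sets $P(d)\subset(\RR/d\ZZ)^m$. For nonzero $\q\in\Zpos^n$, write
$P(\q)$ for the preimage of $P(\gcd(\q))$ in $\RR^m$. Given
$\psi:\Zpos^n\to\Rpos$, we consider the condition
\begin{equation}\label{eq:condition}
  \q\X\in B(\bzero,\psi(\q))+P(\q)
\end{equation}
and the limsup set
\begin{equation*}
  W_{n,m}^P(\psi)=\set*{\X\in\TT^{nm}:
    \text{infinitely many $\q\in\Zpos^n\setminus\set{\bzero}$
      satisfy~\eqref{eq:condition}}}.
\end{equation*}
The choices $P(\q)=\ZZ^m$ and $P(\q)=\y+\ZZ^m$ give homogeneous and
inhomogeneous approximation, and smaller targets encode coprimality
conditions. The problem is to bound the measure of $W_{n,m}^P(\psi)$
from below using only information about the simultaneous case, $n=1$.

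\subsection{Metric dichotomies}

Criteria for these sets to have zero or full measure have usually been
found first for $n=1$. Khintchine's theorem (1924,
1926,~\cite{Kh24,Kh26}) was extended to linear forms by Groshev
(1938,~\cite{Groshev}). Gallagher's removal of monotonicity for $m>1$
(1965,~\cite{Gallagher}) was extended by Beresnevich and Velani
(2010,~\cite{BVKG}). The Duffin--Schaeffer conjecture, settled by
Pollington and Vaughan for $m>1$ (1990,~\cite{PV}) and by
Koukoulopoulos and Maynard for $m=1$ (2020,~\cite{KM}), was extended
by Ram{\'i}rez (2022,~\cite{RamirezDS}). Allen and Ram{\'i}rez
(2023,~\cite{AR}) obtained inhomogeneous results by passing
independence properties from lower to higher dimensions.

In 2024, Ram{\'i}rez~\cite{bootstrap} abstracted the method
of~\cite{RamirezDS} into two general theorems, called bootstraps, that
carry out such extensions. Allen, Hauke-Treuer, and Ram{\'i}rez
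(2026,~\cite{AHR}) have since used the second of them to extend their
two-dimensional inhomogeneous Khintchine theorem to $n$-by-$2$
systems. The only earlier proof of the bootstraps that we know is the
one in~\cite{bootstrap}.

\subsection{Main results}

Following~\cite{RamirezDS,bootstrap}, attach to $\psi$ the functions
$\Psi_Q:\NN\to[0,\infty]$ given by
\begin{equation}\label{eq:Psi}
  \Psi_Q(d)^m=\sum_{\abs{\bv}\geq Q}\psi(d\bv)^m,
\end{equation}
and put $\Psi=\Psi_1$. By our convention on balls, $W_{1,m}^P(\Psi_Q)$
is defined even if $\Psi_Q$ takes the value $\infty$. We prove the
bootstraps in the following form.

\begin{theorem}\label{thm:positive}
  Let $m,n\in\NN$, let $P$ be any target system, and let
  $\psi:\Zpos^n\to\Rpos$. Then
  \begin{equation*}
    \Leb(W_{n,m}^P(\psi))\geq\frac{\kappa}{3^m+\kappa},
    \qquad\text{where}\qquad\kappa=\Leb(W_{1,m}^P(\Psi)).
  \end{equation*}
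  In particular, if $W_{1,m}^P(\Psi)$ has positive measure, so does
  $W_{n,m}^P(\psi)$.
\end{theorem}

\begin{theorem}\label{thm:full}
  Let $m,n\in\NN$, let $P$ be any target system, and let
  $\psi:\Zpos^n\to\Rpos$. Then
  \begin{equation*}
    \inf_Q\Leb(W_{1,m}^P(\Psi_Q))>0
    \qquad\implies\qquad\Leb(W_{n,m}^P(\psi))=1.
  \end{equation*}
\end{theorem}

\begin{remark*}
  These statements contain all parts of~\cite[Theorems~1.1
  and~1.2]{bootstrap}. There, the two implications are proved when
  either (a) $P$ is \emph{relatively well-spread}, or (b) $P$ is
  \emph{relatively uniformly discrete} and $\psi$ is bounded. The two
  terms ask that a fixed proportion of each $P(d)$ be separated by at
  least a constant times $d/(\#P(d))^{1/m}$, or by at least a
  constant, respectively. The full-measure theorem there also assumes
  $\#P(d)\to\infty$. None of these hypotheses is needed here.
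\end{remark*}

\subsection{About the proofs}

The proof in~\cite[\S\S4--10]{bootstrap} works with one set for each
vector $\q$, so it has to control the overlaps that come from parallel
vectors. After several reductions and an appeal to Cassels' scaling
lemma, it extracts a quasi-independent family of balls using the
converse Borel--Cantelli theorem of Beresnevich and
Velani~\cite{BVBC}, and transfers the overlap estimates by a dilation
lemma. Full measure further requires an equidistribution estimate, the
explicit constant in the theorem of~\cite{BVBC}, and a density lemma
from~\cite{BDV}. We avoid all of these steps by working with one set
for each direction. The complete argument is in
\S\S\ref{sec:tools}--\ref{sec:full}.

\paragraph{Positive measure.}
Fix $D$. For each direction $\bv$, take the set of $\X$ that
satisfy~\eqref{eq:condition} with $\q=d\bv$ for some $d\geq D$. These
sets are pairwise independent, so their union is large as soon as the
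sum of their measures is large. To estimate that sum, select disjoint
balls from among those defining $W_{1,m}^P(\Psi)$. Shrinking their
radii from $\Psi(d)/d$ to $\psi(d\bv)/d$ keeps them disjoint, and
by~\eqref{eq:Psi}, summing over $\bv$ recovers all of the lost
volume. Hence the sum is at least $3^{-m}\kappa$ for every $D$.

\paragraph{Full measure.}
The same estimate, restricted to $\abs{\bv}\geq Q$, bounds the tails
of the sum from below. Under the hypothesis of Theorem~\ref{thm:full}
the tails do not tend to zero. So the sum diverges, and pairwise
independence gives full measure.

\paragraph{Sources of the ideas.}
Lemma~\ref{lem:union} is a case of the Chung--Erd\H{o}s
inequality~\cite{CE}; it is applied in~\cite[\S6]{bootstrap} to
vectors with a fixed gcd. Lemma~\ref{lem:independence}, and its use
for primitive vectors, are classical; see
Sprind\v{z}uk~\cite[Chapter~1, Lemmas~8 and~9]{Sprindzuk}. The
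selection of balls in Lemma~\ref{lem:covering} is Vitali's, and is a
standard way to compare a union of balls with the union of their
contractions (see, for example,~\cite{Baker}). A selection of this
kind underlies~\cite{BVBC}, and one is made for each $d$ separately
in~\cite[\S8]{bootstrap}. Our contribution is to select across all $d$
at once and to combine this with the grouping by direction, after
which no overlap estimate remains to be proved.

\section{Applications}

The deductions in~\cite[\S2]{bootstrap} go through unchanged with
Theorems~\ref{thm:positive} and~\ref{thm:full} in place of the
original bootstraps. Some of them finish by invoking a zero-one law
for linear forms due to Beresnevich and Velani~\cite{BV01}. As a
by-product of our proof, zero-one laws can be bootstrapped too.

\begin{theorem}\label{thm:zeroone}
  Let $P$ be a target system such that
  $\Leb(W_{1,m}^P(\theta))\in\set{0,1}$ for every
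  $\theta:\NN\to\Rpos$. Then $\Leb(W_{n,m}^P(\psi))\in\set{0,1}$ for
  every $n$ and every $\psi:\Zpos^n\to\Rpos$.
\end{theorem}

This is proved in \S\ref{sec:zeroone} and is not used for the main
results.

\section{Examples}

In both examples, $P(d)=\set{\bzero}$ for all $d$, and
$0<\rho\leq 1/2$. The first shows that the bound in
Theorem~\ref{thm:positive} is optimal up to a factor of $3^m+1$.

\begin{example}[Measure $\kappa$ $\longrightarrow$ measure $\kappa$]
  Let $\psi(d,0,\dots,0)=\rho d$, and let $\psi$ vanish elsewhere.
  Then $W_{1,m}^P(\Psi)=B(\bzero,\rho)$, while $W_{n,m}^P(\psi)$
  consists of the matrices whose first row lies in that ball. Both
  sets have measure $\kappa=(2\rho)^m$.
\end{example}

The second applies Theorem~\ref{thm:full} to targets whose number does
not grow.

\begin{example}[Positive $\longrightarrow$ full, with a single target]
  Let $n\geq2$ and enumerate $\PP$ as $\bv_1,\bv_2,\dots$. Put
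  $\psi(d\bv_j)=\rho d^{1-1/m}$ for $j\leq d$, and let $\psi$ vanish
  elsewhere. For each $Q$, the ratio $\Psi_Q(d)/d$ is at most $\rho$
  and tends to $\rho$. Thus $W_{1,m}^P(\Psi_Q)=B(\bzero,\rho)$ for
  every $Q$, and $W_{n,m}^P(\psi)$ has full measure.
\end{example}

\section{Measure-theoretic and geometric tools}\label{sec:tools}

We need one fact about independent sets and one about balls. Below,
$S/(1+S)$ means $1$ when $S=\infty$.

\begin{lemma}[Chung--Erd\H{o}s,~\cite{CE}]\label{lem:union}
  Let $(F_k)$ be a countable family of pairwise independent events in
  a probability space $(\Omega,\mu)$, and let $S=\sum_k\mu(F_k)$. Then
  \begin{equation*}
    \mu\parens[\Big]{\bigcup_kF_k}\geq\frac{S}{1+S}.
  \end{equation*}
\end{lemma}

\begin{proof}
  By passing to the limit, it suffices to treat a finite family with
  $S>0$. The function $f=\sum_k\bone_{F_k}$ satisfies $\int f=S$ and,
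  by pairwise independence, $\int f^2\leq S+S^2$. The Cauchy--Schwarz
  inequality gives $S^2\leq\mu(f>0)\,(S+S^2)$.
\end{proof}

The next lemma is the link between $\Psi_Q$ and $\psi$.

\begin{lemma}\label{lem:covering}
  Let $I$ and $V$ be countable sets. For $i\in I$ and $v\in V$, let
  $B_i=B(\x_i,r_i)$ and $B_{i,v}=B(\x_i,r_{i,v})$ be balls in $\TT^m$
  whose radii lie in $[0,\infty]$ and satisfy
  $r_i^m=\sum_{v\in V}r_{i,v}^m$. Then
  \begin{equation*}
    \Leb\parens[\Big]{\bigcup_{i\in I}B_i}
    \leq3^m\sum_{v\in V}\Leb\parens[\Big]{\bigcup_{i\in I}B_{i,v}}.
  \end{equation*}
\end{lemma}

\begin{proof}
  A ball of radius $r\in[0,\infty]$ in $\TT^m$ has measure
  $\min\set{1,(2r)^m}$. Since $t\mapsto\min\set{1,t}$ is countably
  subadditive on $[0,\infty]$, we have
  \begin{equation}\label{eq:volumes}
    \Leb(B(\x_i,3r_i))\leq3^m\Leb(B_i)
    \qquad\text{and}\qquad
    \Leb(B_i)\leq\sum_{v\in V}\Leb(B_{i,v}).
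  \end{equation}

  By continuity of measure we may assume that $I$ is finite. Go
  through the balls $B_i$ from largest radius to smallest, keeping a
  ball if it is disjoint from those already kept. Let $J\subset I$
  index the kept balls. A discarded ball meets some $B_j$, $j\in J$,
  whose radius is at least its own, and so it lies in
  $B(\x_j,3r_j)$. By~\eqref{eq:volumes},
  \begin{equation*}
    \Leb\parens[\Big]{\bigcup_{i\in I}B_i}
    \leq3^m\sum_{j\in J}\Leb(B_j)
    \leq3^m\sum_{v\in V}\sum_{j\in J}\Leb(B_{j,v}).
  \end{equation*}
  For fixed $v$, the balls $B_{j,v}\subset B_j$ $(j\in J)$ are
  disjoint. Hence the inner sum is at most
  $\Leb(\bigcup_{i\in I}B_{i,v})$.
\end{proof}

\section{Properties of approximation sets}\label{sec:sets}

For $\bv\in\PP$, define $T_\bv:\TT^{nm}\to\TT^m$ by $T_\bv(\X)=\bv\X$.
It matters in the following lemma that the sets $E_\bv$ are arbitrary.

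\begin{lemma}\label{lem:independence}
  For any Borel sets $E_\bv\subset\TT^m$ $(\bv\in\PP)$, the sets
  $T_\bv^{-1}(E_\bv)$ are pairwise independent, and
  $\Leb(T_\bv^{-1}(E_\bv))=\Leb(E_\bv)$.
\end{lemma}

\begin{proof}
  If $M$ is a $k$-by-$n$ integer matrix of rank $k$, then
  $\X\mapsto M\X$ is a continuous surjective homomorphism
  $\TT^{nm}\to\TT^{km}$. It pushes Lebesgue measure forward to a
  translation-invariant probability measure, which must be Lebesgue
  measure. Taking $M=\bv$ gives the second assertion. Distinct
  $\bv,\bw\in\PP$ are linearly independent, because they are primitive
  and have nonnegative entries. Taking them as the rows of $M$ gives
  \begin{equation*}
    \Leb\parens*{T_\bv^{-1}(E_\bv)\cap T_\bw^{-1}(E_\bw)}
    =\Leb(E_\bv\times E_\bw)=\Leb(E_\bv)\Leb(E_\bw).\qedhere
  \end{equation*}
\end{proof}

Now fix $P$ and $\psi$. For $r\in[0,\infty]$, put
\begin{equation*}
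  A(d,r)=\bigcup_{\p\in P(d)}B\parens*{\frac{\p}{d},\frac{r}{d}}
  \subset\TT^m.
\end{equation*}
Dividing by $d$ shows that~\eqref{eq:condition} holds for $\q=d\bv$ if
and only if $T_\bv(\X)\in A(d,\psi(d\bv))$. In the same way,
$W_{1,m}^P(\theta)=\limsup_{d\to\infty}A(d,\theta(d))$ for any
$\theta:\NN\to[0,\infty]$. Merge the sets in each direction by putting
\begin{equation*}
  E_\bv(D)=\bigcup_{d\geq D}A(d,\psi(d\bv)),
\end{equation*}
and let
\begin{equation*}
  U(D,Q)=\bigcup_{\abs{\bv}\geq Q}T_\bv^{-1}(E_\bv(D)),
  \qquad
  S(D,Q)=\sum_{\abs{\bv}\geq Q}\Leb(E_\bv(D)).
\end{equation*}
Thus $\X\in U(D,Q)$ exactly when~\eqref{eq:condition} has a solution
$\q=d\bv$ with $d\geq D$ and $\abs{\bv}\geq Q$.

\begin{lemma}\label{lem:main}
  For all $D,Q\in\NN$,
  \begin{equation*}
    \Leb(U(D,Q))\geq\frac{S(D,Q)}{1+S(D,Q)}
    \qquad\text{and}\qquad
    S(D,Q)\geq3^{-m}\Leb(W_{1,m}^P(\Psi_Q)).
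  \end{equation*}
\end{lemma}

\begin{proof}
  The first inequality follows from Lemmas~\ref{lem:union}
  and~\ref{lem:independence}. For the second, apply
  Lemma~\ref{lem:covering} with
  $I=\set{(d,\p):d\geq D,\ \p\in P(d)}$ and
  $V=\set{\bv\in\PP:\abs{\bv}\geq Q}$, taking
  \begin{equation*}
    \x_i=\frac{\p}{d},\qquad r_i=\frac{\Psi_Q(d)}{d},\qquad
    r_{i,\bv}=\frac{\psi(d\bv)}{d}\qquad\text{for }i=(d,\p).
  \end{equation*}
  The condition on the radii is~\eqref{eq:Psi}, and the conclusion is
  \begin{equation*}
    \Leb\parens[\Big]{\bigcup_{d\geq D}A(d,\Psi_Q(d))}\leq3^mS(D,Q).
  \end{equation*}
  The union on the left contains $W_{1,m}^P(\Psi_Q)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:positive}}\label{sec:positive}

Since $t/(1+t)$ increases with $t$, Lemma~\ref{lem:main} gives
\begin{equation*}
  \Leb(U(D,1))\geq\frac{3^{-m}\kappa}{1+3^{-m}\kappa}
  =\frac{\kappa}{3^m+\kappa}\qquad(D\geq1).
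\end{equation*}
The sets $U(D,1)$ decrease with $D$, so their intersection satisfies
the same bound. For $\X$ in the intersection,~\eqref{eq:condition} has
solutions with arbitrarily large gcd. Hence $\X\in W_{n,m}^P(\psi)$.
\qed

\section{Proof of Theorem~\ref{thm:full}}\label{sec:full}

The numbers $S(1,Q)$ are the tails of the series
$S(1,1)=\sum_\bv\Leb(E_\bv(1))$. By Lemma~\ref{lem:main} and the
hypothesis, they are bounded away from $0$, so the series diverges. It
remains to see that
\begin{equation}\label{eq:divergence}
  S(1,1)=\infty\qquad\implies\qquad\Leb(W_{n,m}^P(\psi))=1.
\end{equation}
Each tail omits only finitely many terms, so $S(1,Q)=\infty$ for every
$Q$. By Lemma~\ref{lem:main}, every $U(1,Q)$ has full measure, and so
does $\bigcap_QU(1,Q)$. For $\X$ in this
intersection,~\eqref{eq:condition} has solutions in infinitely many
directions. Hence $\X\in W_{n,m}^P(\psi)$. \qed

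\begin{remark*}
  The implication~\eqref{eq:divergence} holds for all $P$ and
  $\psi$. It also gives~\cite[Proposition~2.1]{bootstrap}, which says
  that $W_{n,m}^P(\psi)$ has full measure if $\Psi(d)=\infty$ for some
  $d$ with $P(d)\neq\emptyset$. Indeed, in that case
  $S(1,1)\geq\sum_\bv\min\set{1,(2\psi(d\bv)/d)^m}=\infty$.
\end{remark*}

\section{Proof of Theorem~\ref{thm:zeroone}}\label{sec:zeroone}

Suppose that $\Leb(W_{n,m}^P(\psi))<1$. Then $S(1,1)<\infty$
by~\eqref{eq:divergence}, so $S(1,N)\to0$ as $N\to\infty$.

Put $\psi_\bv(d)=\psi(d\bv)$. The sets $E_\bv(N)$ decrease to
$W_{1,m}^P(\psi_\bv)$, whose preimage under $T_\bv$ lies in
$W_{n,m}^P(\psi)$. So $W_{1,m}^P(\psi_\bv)$ has measure less than $1$,
and by hypothesis it is null. Dominated convergence now gives
$S(N,1)\to0$.

Only finitely many vectors $d\bv$ have both $d<N$ and $\abs{\bv}<N$.
Therefore $W_{n,m}^P(\psi)\subset U(N,1)\cup U(1,N)$, and
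$\Leb(W_{n,m}^P(\psi))\leq S(N,1)+S(1,N)\to0$. \qed

\end{document}
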